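\documentclass[11pt,a4paper]{amsart}
\usepackage[centering,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Low}{\mathsf{L}}
\newcommand{\Rai}{\mathsf{R}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The Second Moment of Rankin--Selberg $L$-Functions of Equal Weight]{A Short Evaluation of the Second Moment of Rankin--Selberg $L$-Functions of Equal Weight}
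\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with a slightly smaller error term, of the asymptotic formula of Humphries and Khan for the second moment of $L(\frac{1}{2},f \otimes g)$, where $f$ and $g$ are holomorphic Hecke cusp forms of the same large weight.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

Let $\BB_k$ be an orthonormal basis of holomorphic Hecke cusp forms of even weight $k$ for $\SL_2(\Z)$. For $f,g \in \BB_k$, the Rankin--Selberg $L$-function is the meromorphic continuation of
\[L(s,f \otimes g) \coloneqq \zeta(2s) \sum_{n = 1}^{\infty} \frac{\lambda_f(n) \lambda_g(n)}{n^s}.\]
Because the two weights agree, its analytic conductor at the central point has size $k^2$ rather than $k^4$. The case $f = g$ gives $\zeta(s) L(s,\ad g)$, for which subconvexity in the weight aspect is a well-known open problem. This motivates the study of the moment
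\[\MM \coloneqq \sum_{f \in \BB_k} \frac{L\left(\frac{1}{2},f \otimes g\right)^2}{L(1,\ad f)}.\]
Humphries and Khan \cite{HK25} evaluated $\MM$ with the error term $O_{\e}(k (\log k)^{-1/2 + \e})$ and showed that the main term dominates. We give a short proof of their theorem in the following slightly stronger form.

\begin{theorem}
\label{thm:main}
There are real polynomials $P_0,P_1,P_2,P_3$, independent of $k$ and $g$ and with $\deg P_j = j$, such that for every $g \in \BB_k$,
\[\MM = k \sum_{j = 0}^{3} P_j(\log k) L^{(3 - j)}(1,\ad g) + O\left(k \sqrt{\frac{\log \log k}{\log k}}\right).\]
For all sufficiently large $k$, the main term is positive and
\[k (\log k)^2 \ll k \sum_{j = 0}^{3} P_j(\log k) L^{(3 - j)}(1,\ad g) \ll k (\log k)^6.\]
\end{theorem}

The starting point is due to Blomer \cite{Blo12}, who bounded $\MM$ in terms of the integral of $y^k |g(z)|^2$ against the square of an Eisenstein series. Humphries and Khan deform this integral in two complex variables and expand it over the whole spectrum twice, once in weight $k$ and once, after regularisation, in weight $0$. They compute every term, and then estimate the unwanted ones by the spectral large sieve, Ivi\'{c}'s bound for the cubic moment, and weak subconvexity. A separate analysis of contour integrals gives the lower bound for the main term.

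We use the same integral and, like them, the Watson--Ichino formula. Three observations replace the rest of this work.
\begin{enumerate}
\item The moment $\MM$ is a multiple of the squared norm of a holomorphic projection. The one-variable case of H\"{o}rmander's $\overline{\partial}$-estimate \cite{Hor65}, which amounts to an integration by parts, shows that the projection can be dropped. This removes the weight $k$ spectral expansion, its Whittaker integrals, and the large sieve.
\item Subtracting Laurent coefficients of $E(z,s)$ at $s = 1$ from the square of the Eisenstein series, in the spirit of Zagier \cite{Zag82}, leaves a \emph{fixed} smooth function in $L^2$. Its spectral coefficients never have to be computed, so we need no regularised inner products and no bounds for other moments. The main term is a residue in one variable.
\item Humphries and Khan saw that the lower bound comes from the term $n = 1$ of a positive sum. We apply this idea to the integral itself, where the positivity is evident.
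\end{enumerate}

This argument occupies Sections \ref{sec:identity}--\ref{sec:main}. If one quotes the weak subconvexity bounds of Soundararajan \cite{Sou10} and Wattanawanichkul \cite{Watt24}, as is done in \cite{HK25}, then these sections already give a complete proof of the theorem of Humphries and Khan. Section \ref{sec:weak} dispenses with these two results as well, by proving the required bound directly. There we adapt a method of Huang \cite[Appendix A]{Hua26}, who expresses a central value as an oscillatory integral, integrates by parts to bring out a sum over primes, and estimates a Fourier transform in dyadic ranges. Huang treats Maa\ss{} forms and saves $(\log C)^{29/42}$, where $C$ is the analytic conductor. With Deligne's bound available, the method becomes brief and saves $\log k/\log \log k$, which accounts for our smaller error term.

\subsection{Generalisations}

Humphries and Khan also describe variants of their theorem in the level and spectral aspects, which we do not pursue. Our first observation relies on the holomorphy of $g$, and so does not apply as it stands to Maa\ss{} forms.

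\section{An Approximate Identity for the Moment}
\label{sec:identity}

Implied constants are absolute unless a subscript indicates otherwise. Since there are finitely many forms of bounded weight, we may assume throughout that $k$ is large. Let $X \coloneqq \SL_2(\Z) \backslash \Hb$, with the measure $d\mu(z) = y^{-2} \, dx \, dy$ and the inner product $\langle \Psi_1,\Psi_2 \rangle \coloneqq \int_X \Psi_1 \overline{\Psi_2} \, d\mu$. After multiplying each $f \in \BB_k$ by a constant of modulus one, we have
\begin{equation}
\label{eqn:Fourier}
F(z) \coloneqq y^{\frac{k}{2}} f(z) = \sqrt{\frac{\pi}{2 \Gamma(k) L(1,\ad f)}} \sum_{n = 1}^{\infty} \frac{\lambda_f(n)}{\sqrt{n}} (4\pi ny)^{\frac{k}{2}} e^{2\pi i nz}.
\end{equation}
We likewise put $G(z) \coloneqq y^{k/2} g(z)$, and for a function $\psi$ of moderate growth on $X$ we set
\[\nu(\psi) \coloneqq L(1,\ad g) \int_X \psi(z) |G(z)|^2 \, d\mu(z).\]

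Let $E(z,s) \coloneqq \sum_{\gamma \in \Gamma_{\infty} \backslash \SL_2(\Z)} \Im(\gamma z)^s$ be the Eisenstein series, which has residue $3/\pi$ at $s = 1$. Let $\xi(s) \coloneqq \pi^{-s/2} \Gamma(\frac{s}{2}) \zeta(s)$, and let $\Theta(z)$ be the value of $\xi(2s) E(z,s)$ at $s = \frac{1}{2}$, which is real. Write $\psi_1 \approx \psi_2$ if $\psi_1 - \psi_2$ and each of its partial derivatives decay exponentially as $y \to \infty$. The Fourier expansion of $E(z,s)$ gives
\begin{equation}
\label{eqn:cusp}
E(z,s) \approx y^s + \frac{\xi(2s - 1)}{\xi(2s)} y^{1 - s}, \qquad \Theta(z) \approx \sqrt{y} (\log y + c),
\end{equation}
the former locally uniformly in $s$ away from the poles. Here $c \coloneqq \gamma_0 - \log 4\pi$, with $\gamma_0$ Euler's constant.

\subsection{Removing the Holomorphic Projection}

\begin{proposition}
\label{prop:identity}
We have $\MM = \pi^{-3} k \, \nu(\Theta^2) + O(\nu(1 + \Theta^2))$.
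\end{proposition}

A function $\Psi$ on $\Hb$ has weight $m$ if $y^{-m/2} \Psi$ transforms under $\SL_2(\Z)$ like a modular form of weight $m$. The Maa\ss{} operators
\[\Rai_m \coloneqq iy \frac{\partial}{\partial x} + y \frac{\partial}{\partial y} + \frac{m}{2}, \qquad \Low_m \coloneqq -iy \frac{\partial}{\partial x} + y \frac{\partial}{\partial y} - \frac{m}{2}\]
take weight $m$ to weights $m + 2$ and $m - 2$ respectively. Direct calculation shows that $-\Low_{m + 2}$ is the formal adjoint of $\Rai_m$, that $\Rai_{m - 2} \Low_m - \Low_{m + 2} \Rai_m = m$, and that $\Low_m \Psi = 0$ precisely when $y^{-m/2} \Psi$ is holomorphic. Let $\Pi$ be the orthogonal projection from the square-integrable functions of weight $k$ onto the span of the functions \eqref{eqn:Fourier}.

\begin{lemma}
\label{lem:dbar}
If $\Psi$ is smooth of weight $k$ and both $\Psi$ and $\Low_k \Psi$ are square-integrable, then
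\[\|\Psi - \Pi \Psi\|^2 \leq \frac{\|\Low_k \Psi\|^2}{k - 2}.\]
\end{lemma}

\begin{proof}
Let $\phi$ be smooth of weight $k - 2$ and compactly supported modulo $\SL_2(\Z)$. The commutation relation gives $\|\Rai_{k - 2} \phi\|^2 = \|\Low_{k - 2} \phi\|^2 + (k - 2) \|\phi\|^2$, and so
\begin{equation}
\label{eqn:duality}
|\langle \Psi,\Rai_{k - 2} \phi \rangle| = |\langle \Low_k \Psi,\phi \rangle| \leq \frac{\|\Low_k \Psi\| \, \|\Rai_{k - 2} \phi\|}{\sqrt{k - 2}}.
\end{equation}
A square-integrable function of weight $k$ that is orthogonal to every $\Rai_{k - 2} \phi$ is annihilated by $\Low_k$ as a distribution. By Weyl's lemma, it is $y^{k/2}$ times a holomorphic function, and square-integrability forces the latter to be a cusp form. Thus $\Psi - \Pi \Psi$ is a limit in $L^2$ of functions $\Rai_{k - 2} \phi$, and we may pass to this limit in \eqref{eqn:duality}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:identity}]
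Unfolding the Eisenstein series and inserting \eqref{eqn:Fourier} gives the Rankin--Selberg identity
\begin{equation}
\label{eqn:unfold}
\langle E(\cdot,s) G,F \rangle = \frac{\pi}{2} (4\pi)^{1 - s} \frac{\Gamma(s + k - 1)}{\Gamma(k)} \frac{L(s,f \otimes g)}{\zeta(2s) \sqrt{L(1,\ad f) L(1,\ad g)}},
\end{equation}
first for $\Re(s) > 1$ and then by meromorphic continuation. We multiply by $\xi(2s)$, set $s = \frac{1}{2}$, and sum the squares of these real numbers over $f \in \BB_k$. This yields
\[\MM = \frac{\Gamma(k)^2}{\pi^3 \Gamma\left(k - \frac{1}{2}\right)^2} L(1,\ad g) \|\Pi(\Theta G)\|^2 = \frac{k + O(1)}{\pi^3} L(1,\ad g) \|\Pi(\Theta G)\|^2.\]
As $g$ is holomorphic, $\Low_k(\Theta G) = G \, \Low_0 \Theta$, while $|\Low_0 \Theta|^2 \ll 1 + \Theta^2$ on $X$ by \eqref{eqn:cusp}. Pythagoras' theorem and Lemma \ref{lem:dbar} therefore give
\[L(1,\ad g) \|\Pi(\Theta G)\|^2 = \nu(\Theta^2) + O\left(\frac{\nu(1 + \Theta^2)}{k}\right).\qedhere\]
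\end{proof}

\subsection{Removing the Growth at the Cusp}

For a real constant $b$, we define
\[r(w) \coloneqq \frac{2}{w^3} + \frac{2c}{w^2} + \frac{c^2}{w} + b, \qquad \EE(z) \coloneqq \Res_{w = 0} r(w) E(z,1 + w), \qquad \Phi \coloneqq \Theta^2 - \EE.\]
We have $\Res_{w = 0} r(w) y^{1 + w} = y (\log y + c)^2 \approx \Theta^2$, while the second term of $E(z,s)$ in \eqref{eqn:cusp} contributes a cubic polynomial in $\log y$ to $\EE$. Hence there is a cubic polynomial $Q$ for which
\begin{equation}
\label{eqn:Phi}
\Phi(z) \approx Q(\log y).
\end{equation}
In particular, $\Phi$ is integrable. Since $b$ contributes the constant $3b/\pi$ to $\EE$, we can and do choose $b$ so that $\langle \Phi,1 \rangle = 0$. None of $r$, $\EE$, and $\Phi$ depends on $k$ or $g$. In the decomposition
\[\nu(\Theta^2) = \nu(\EE) + \nu(\Phi),\]
the first term will be the main term and the second the error term.

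\section{Bounds for the Error Term}
\label{sec:error}

\begin{proposition}
\label{prop:error}
We have $|\nu(\Phi)|^2 \ll \log \log k/\log k$.
\end{proposition}

Let $\BB_0$ be an orthonormal basis of Hecke--Maa\ss{} cusp forms, and for $t \in \R$ let $E_t \coloneqq E(\cdot,\frac{1}{2} + it)$. Each of these functions $u$ is an eigenfunction of $\Delta \coloneqq -y^2 (\partial_x^2 + \partial_y^2)$ with eigenvalue $\frac{1}{4} + t_u^2$, where $t_u \in \R$. We write $T_u \coloneqq 2 + |t_u|$ and
\[L(s,\ad g \otimes E_t) \coloneqq L(s + it,\ad g) L(s - it,\ad g).\]
The saving in Proposition \ref{prop:error} comes from the following bound, which we prove in Section \ref{sec:weak}.

\begin{proposition}
\label{prop:weak}
If $u \in \BB_0$ is even or $u = E_t$, then
\[L\left(\frac{1}{2},\ad g \otimes u\right) \ll T_u^{O(1)} \frac{k \log \log k}{\log k}.\]
\end{proposition}

\begin{remark}
Soundararajan \cite{Sou10} proved that $L(\frac{1}{2} + it,\ad g) \ll_{\e} k^{1/2} (1 + |t|)^{3/4} (\log k)^{-1 + \e}$. For $u \in \BB_0$, Wattanawanichkul \cite[Theorem 1.3]{Watt24} proved that $L(\frac{1}{2},\ad g \otimes u) \ll_{\e} T_u^{\e} C^{1/4} (\log C)^{-1 + \e}$, where $C = (k + T_u)^4 T_u^2$. These give Proposition \ref{prop:weak} with $O_{\e}((\log k)^{\e})$ in place of $\log \log k$, which suffices for the error term in \cite{HK25}.
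\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:error}]
If $u \in \BB_0$ is odd, then $\nu(u) = 0$, as $|G|^2$ is even. The Watson--Ichino formula \cite[Theorem 3]{Wats02}, \cite{Ich08} for even $u \in \BB_0$, and \eqref{eqn:unfold} for $u = E_t$, state that
\[|\nu(u)|^2 = \pi^3 \frac{\left|\Gamma\left(k - \frac{1}{2} + it_u\right)\right|^2}{\Gamma(k)^2} L\left(\frac{1}{2},\ad g \otimes u\right) \times \begin{dcases*}
\frac{L\left(\frac{1}{2},u\right)}{2 L(1,\ad u)} & if $u \in \BB_0$, \\
\frac{\left|\zeta\left(\frac{1}{2} + it\right)\right|^2}{|\zeta(1 + 2it)|^2} & if $u = E_t$.
\end{dcases*}\]
The ratio of gamma functions is at most its value at $t_u = 0$, which is $O(1/k)$. The last factor is $\ll T_u^{O(1)}$ by the convexity bound and the standard lower bounds for $L(1,\ad u)$ \cite{HL94} and $|\zeta(1 + 2it)|$. Proposition \ref{prop:weak} thus gives, in every case,
\begin{equation}
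\label{eqn:nuu}
|\nu(u)|^2 \ll T_u^{O(1)} \frac{\log \log k}{\log k}.
\end{equation}

The Laplacian preserves the polynomials in $\log y$ of degree at most $3$. So by \eqref{eqn:Phi}, we have $\Delta^N \Phi \in L^2(X)$ for each integer $N \geq 0$. Moreover, $\langle \Delta^N \Phi,u \rangle = (\frac{1}{4} + t_u^2)^N \langle \Phi,u \rangle$ by Green's formula, in which the boundary terms at height $Y$ are $O_{u,N}(Y^{-1/2} (\log Y)^3)$. Since $\langle \Phi,1 \rangle = 0$, Parseval's identity for $L^2(X)$ \cite[Chapter 15]{IK04} reads
\[\nu(\Phi) = \sum_{u \in \BB_0} \langle \Phi,u \rangle \nu(u) + \frac{1}{4\pi} \int_{-\infty}^{\infty} \langle \Phi,E_t \rangle \nu(E_t) \, dt.\]
By the inequalities of Cauchy--Schwarz and Bessel, it follows that
\[|\nu(\Phi)|^2 \leq \|\Delta^N \Phi\|^2 \left(\sum_{u \in \BB_0} \frac{|\nu(u)|^2}{\left(\frac{1}{4} + t_u^2\right)^{2N}} + \frac{1}{4\pi} \int_{-\infty}^{\infty} \frac{|\nu(E_t)|^2}{\left(\frac{1}{4} + t^2\right)^{2N}} \, dt\right).\]
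For a large fixed $N$, the result follows from \eqref{eqn:nuu} and the Weyl law.
\end{proof}

\section{Bounds for the Main Term}
\label{sec:main}

The function
\[H(w) \coloneqq \frac{w^4 r(w) \zeta(1 + w)}{2\pi^2 (4\pi)^w \zeta(2 + 2w)}\]
is holomorphic for $|w| \leq \frac{1}{4}$, is real for real $w$, and satisfies $H(0) = 6/\pi^4 \neq 0$. Hence for $0 \leq j \leq 3$,
\[P_j(x) \coloneqq \frac{1}{(3 - j)!} \Res_{w = 0} \frac{H(w) e^{xw}}{w^{j + 1}}\]
is a real polynomial of degree exactly $j$. By the Taylor expansion of $L(1 + w,\ad g)$,
\begin{equation}
\label{eqn:S}
S \coloneqq \sum_{j = 0}^{3} P_j(\log k) L^{(3 - j)}(1,\ad g) = \Res_{w = 0} \frac{H(w)}{w^4} k^w L(1 + w,\ad g).
\end{equation}

\begin{proposition}
\label{prop:mainterm}
We have
\[S \ll (\log k)^6, \qquad \frac{\nu(\EE)}{\pi^3} = S + O\left(\frac{(\log k)^6}{k}\right), \qquad \nu(\Theta^2) \gg (\log k)^2.\]
\end{proposition}

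\begin{proof}
Let $\delta \coloneqq 1/\log k$. Deligne's bound \cite{Del74} gives $|L(s,\ad g)| \leq \zeta(1 + \delta)^3$ for $\Re(s) \geq 1 + \delta$, and the functional equation then gives $L(s,\ad g) \ll (k|s|)^{O(1)}$ for $\Re(s) = -\frac{1}{2}$. The three lines theorem, applied to $e^{s^2} L(s,\ad g)$, yields the familiar bound
\begin{equation}
\label{eqn:edge}
L(1 + w,\ad g) \ll k^{O(\delta)} (\log k)^3 \ll (\log k)^3 \qquad \text{for $|w| \leq \delta$.}
\end{equation}
Writing the residue \eqref{eqn:S} as an integral over the circle $|w| = \delta$ proves the first claim.

By \eqref{eqn:unfold} with $f = g$,
\[\frac{\nu(\EE)}{\pi^3} = \Res_{w = 0} \frac{H(w)}{w^4} \frac{\Gamma(k + w)}{\Gamma(k)} L(1 + w,\ad g).\]
On the same circle, $\Gamma(k + w)/\Gamma(k) = k^w + O(1/k)$ by Stirling's formula, and the second claim follows.

For the third, we keep only the part of the fundamental domain where $4\pi y \geq \sqrt{k}$. There $\Theta^2 \gg y (\log k)^2$ by \eqref{eqn:cusp}. The integral $\int_0^1 |G|^2 \, dx$ is at least the contribution of the term $n = 1$ in \eqref{eqn:Fourier}. Substituting $v = 4\pi y$, we find that
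\[\nu(\Theta^2) \gg \frac{(\log k)^2}{\Gamma(k)} \int_{\sqrt{k}}^{\infty} v^{k - 1} e^{-v} \, dv \geq (\log k)^2 \left(1 - \frac{k^{k/2}}{k!}\right) \gg (\log k)^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:error} and \ref{prop:mainterm},
\begin{equation}
\label{eqn:period}
\frac{\nu(\Theta^2)}{\pi^3} = S + O\left(\sqrt{\frac{\log \log k}{\log k}}\right).
\end{equation}
The left-hand side is positive and $\gg (\log k)^2$. Thus $S$ is positive for large $k$, with $(\log k)^2 \ll S \ll (\log k)^6$. Since $\nu(1) = L(1,\ad g)$, we also have $\nu(1 + \Theta^2) \ll (\log k)^6$ by \eqref{eqn:edge} and \eqref{eqn:period}. Inserting \eqref{eqn:period} into Proposition \ref{prop:identity} completes the proof.
\end{proof}

\section{Bounds for Central Values}
\label{sec:weak}

We now prove Proposition \ref{prop:weak}. Write $t = t_u$, $T = T_u$, and $\LL(s) \coloneqq L(s,\ad g \otimes u)$, and let
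\[\LL_{\infty}(s) \coloneqq \prod_{\pm} \pi^{-\frac{s}{2}} \Gamma\left(\frac{s + 1 \pm it}{2}\right) (2\pi)^{-s} \Gamma(s + k - 1 \pm it).\]
By the Gelbart--Jacquet lift and Rankin--Selberg theory \cite{GJ78,JPSS83,GS01}, the product $\LL_{\infty}(s) \LL(s)$ is entire, bounded in vertical strips, and invariant under $s \mapsto 1 - s$. Let $\alpha_p^{\pm 1}$ be the Satake parameters of $u$, which are $p^{\pm it}$ if $u = E_t$, and put $a_u(p^m) \coloneqq \alpha_p^m + \alpha_p^{-m} \in \R$. By the Euler product and Deligne's bound, we have for $\Re(s) > 1$ that
\begin{equation}
\label{eqn:log}
\LL(s) = \exp\left(\sum_{n = 2}^{\infty} \frac{\Lambda_{\LL}(n)}{n^s \log n}\right), \qquad \Lambda_{\LL}(n) \in \R, \qquad |\Lambda_{\LL}(n)| \leq 3 |a_u(n)| \Lambda(n).
\end{equation}

We need two lemmata. The first is a bound of Chebyshev type, which appears in a sharper form, with essentially this proof, in \cite[Section 3]{Watt24}.

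\begin{lemma}
\label{lem:Chebyshev}
For $x \geq 1$, we have $\sum_{x \leq n < ex} |\Lambda_{\LL}(n)| \ll x \log T$.
\end{lemma}

\begin{proof}
For $u = E_t$, this follows from Chebyshev's bound. For $u \in \BB_0$, it suffices to bound the sum of $a_u(n)^2 \Lambda(n)$, since $|a_u(n)| \leq 1 + a_u(n)^2$. These numbers are the Dirichlet coefficients of $-D'/D$, where $D(s) \coloneqq \zeta(s) L(s,\ad u)$. Therefore
\[\frac{1}{2\sqrt{\pi}} \sum_{n = 2}^{\infty} a_u(n)^2 \Lambda(n) e^{-\frac{1}{4} (\log \frac{n}{x})^2} = -\frac{1}{2\pi i} \int_{3 - i\infty}^{3 + i\infty} \frac{D'}{D}(s) x^s e^{s^2} \, ds = ex - \sum_{\rho} x^{\rho} e^{\rho^2} + O(\log T).\]
Here we have moved the contour to $\Re(s) = -\frac{3}{2}$, where $D'/D \ll \log(T + |s|)$ by the functional equation, and $\rho$ runs over the zeros of $D$ with $0 \leq \Re(\rho) \leq 1$. For each $v \in \R$, there are $O(\log(T + |v|))$ such zeros with $|\Im(\rho) - v| \leq 1$ \cite[Proposition 5.7]{IK04}, so the right-hand side is $O(x \log T)$.
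\end{proof}

The second lemma is purely analytic. It combines Huang's integration by parts with the classical proof of Bernstein's theorem on absolutely convergent Fourier series.

\begin{lemma}
\label{lem:phase}
Let $A \geq 1$ and $0 < \delta \leq \frac{1}{4}$. Let
\[\omega(v) = \sum_{n = 2}^{\infty} c_n \frac{\sin(v \log n)}{\log n}, \qquad \text{where $c_n \in \R$ and } \sum_{j \leq \log n < j + 1} |c_n| \leq A e^{-\delta j}\]
for all integers $j \geq 0$. If $W \in C^1(\R)$ satisfies $|W(v)|,|W'(v)| \leq e^{-2v^2}$, then for $\tau > 0$,
\[I \coloneqq \int_{-\infty}^{\infty} W(v) e^{i\omega(v)} e^{i\tau v} \, dv \ll \frac{A^2}{\tau} \log \frac{1}{\delta}.\]
\end{lemma}

\begin{proof}
Put $U(v) \coloneqq e^{-v^2} \omega'(v)$ and $V(v) \coloneqq e^{v^2} W(v) e^{i\omega(v)}$, and write $\widehat{V}(\eta) \coloneqq \int_{\R} V(v) e^{i\eta v} \, dv$. Integration by parts gives
\[\tau |I| \leq \|W'\|_1 + |\widehat{UV}(\tau)| \ll 1 + \|\widehat{U}\|_{\infty} \|\widehat{V}\|_1.\]
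Since $\omega'(v) = \sum_n c_n \cos(v \log n)$, we have $\widehat{U}(\eta) \ll \sum_{\pm} \sum_n |c_n| e^{-(\eta \pm \log n)^2/4} \ll A$. It remains to show that $\|\widehat{V}\|_1 \ll A \log \frac{1}{\delta}$.

For $0 < h \leq 1$, we have $\omega(v + h) - \omega(v) = \Im \sum_n d_n n^{iv}$, where $d_n \coloneqq c_n (n^{ih} - 1)/\log n$. These coefficients satisfy
\[B_j \coloneqq \sum_{j \leq \log n < j + 1} |d_n| \ll A e^{-\delta j} \min\left\{h,\frac{1}{j + 1}\right\}.\]
Expanding the square and using $2 B_j B_{j'} \leq B_j^2 + B_{j'}^2$, we obtain
\[\int_{-\infty}^{\infty} |\omega(v + h) - \omega(v)|^2 e^{-v^2} \, dv \ll \sum_{m,n} |d_m d_n| e^{-\frac{1}{4} (\log \frac{m}{n})^2} \ll \sum_{j = 0}^{\infty} B_j^2 \ll A^2 \min\left\{h,\frac{h^2}{\delta}\right\}.\]
As $\omega$ is real, $|e^{i\omega(v + h)} - e^{i\omega(v)}| \leq |\omega(v + h) - \omega(v)|$. The factor $e^{v^2} W(v)$ is at most $e^{-v^2}$ in modulus, and its derivative has $L^2$-norm $O(1)$. So by Plancherel's theorem,
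\[\int_{-\infty}^{\infty} |e^{ih\eta} - 1|^2 |\widehat{V}(\eta)|^2 \, d\eta = 2\pi \|V(\cdot + h) - V\|_2^2 \ll A^2 \min\left\{h,\frac{h^2}{\delta}\right\}.\]
We have $|e^{ih\eta} - 1| \gg 1$ for $1/h \leq |\eta| \leq 2/h$, and so the Cauchy--Schwarz inequality gives
\[\int_{1/h \leq |\eta| \leq 2/h} |\widehat{V}(\eta)| \, d\eta \ll A \min\left\{1,\sqrt{\frac{h}{\delta}}\right\}.\]
We sum this over $h = 1,\frac{1}{2},\frac{1}{4},\ldots$ and use the trivial bound $\widehat{V}(\eta) \ll 1$ for $|\eta| \leq 1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
Let $\delta \coloneqq 1/\log k$, $a \coloneqq \frac{1}{2} + \delta$, and $\sigma \coloneqq \frac{3}{2} + 2\delta$. The function
\[\Xi(w) \coloneqq \frac{\LL_{\infty}\left(\frac{1}{2} + w\right) \LL\left(\frac{1}{2} + w\right) e^{3w^2}}{\LL_{\infty}\left(\frac{1}{2}\right) \LL(\sigma + w) \LL(\sigma - w)}\]
is even. Since $\sigma - a = 1 + \delta$, it is holomorphic and rapidly decreasing in the strip $|\Re(w)| \leq a$. Hence $\Xi(0) = \frac{1}{\pi i} \int_{a - i\infty}^{a + i\infty} \Xi(w) \, \frac{dw}{w}$. The denominator of $\Xi$ is chosen so that for $w = a + iv$,
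\[\frac{\LL\left(\frac{1}{2} + w\right)}{\LL(\sigma - w)} = \frac{\LL(1 + \delta + iv)}{\LL(1 + \delta - iv)} = e^{i\omega(v)}.\]
By \eqref{eqn:log} and Lemma \ref{lem:Chebyshev}, the function $\omega$ here is as in Lemma \ref{lem:phase}, with $c_n = -2 \Lambda_{\LL}(n) n^{-1 - \delta}$ and $A \ll \log T$. As $k^{2a} = e^2 k$, we arrive at the identity
\begin{equation}
\label{eqn:central}
\LL\left(\frac{1}{2}\right) = \frac{e^2 k}{\pi} \LL(\sigma)^2 \int_{-\infty}^{\infty} K(a + iv) e^{i\omega(v)} k^{2iv} \, dv,
\end{equation}
where
\[K(w) \coloneqq \frac{\LL_{\infty}\left(\frac{1}{2} + w\right)}{k^{2w} \LL_{\infty}\left(\frac{1}{2}\right)} \cdot \frac{e^{3w^2}}{w \LL(\sigma + w)}.\]

For $\Re(s) \geq \frac{3}{2}$, the sum in \eqref{eqn:log} is $O(\log T)$ by Lemma \ref{lem:Chebyshev}, so that $\LL(s)^{\pm 1} \ll T^{O(1)}$. Integrating the estimate $\frac{\Gamma'}{\Gamma}(z) = \log |z| + O(1)$ along a line segment shows that
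\[\left|\frac{\Gamma(z + w)}{\Gamma(z)}\right| \leq (|z| + |w|)^{\Re(w)} e^{O(|w|)} \qquad \text{for $\Re(z) \geq \frac{1}{2}$ and $\Re(w) \geq 0$.}\]
In the strip $\frac{1}{4} \leq \Re(w) \leq 1$, the first factor of $K(w)$ is therefore $\ll T^3 e^{O(|w|)}$, and so $K(w) \ll T^{O(1)} e^{-3 \Im(w)^2 + O(|w|)}$. By Cauchy's estimate, both $K(a + iv)$ and $K'(a + iv)$ are $\ll T^{O(1)} e^{-2v^2}$. Applying Lemma \ref{lem:phase} with $\tau = 2 \log k$ to \eqref{eqn:central} gives $\LL(\frac{1}{2}) \ll T^{O(1)} k \log \log k/\log k$.
\end{proof}

\begin{thebibliography}{JPSS83}

\bibitem[Blo12]{Blo12} V. Blomer, Period integrals and Rankin--Selberg $L$-functions on $\mathrm{GL}(n)$, \textit{Geom. Funct. Anal.} \textbf{22} (2012), 608--620.

\bibitem[Del74]{Del74} P. Deligne, La conjecture de Weil. I, \textit{Publ. Math. Inst. Hautes \'{E}tudes Sci.} \textbf{43} (1974), 273--307.

\bibitem[GJ78]{GJ78} S. Gelbart and H. Jacquet, A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$, \textit{Ann. Sci. \'{E}cole Norm. Sup.} \textbf{11} (1978), 471--542.

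\bibitem[GS01]{GS01} S. Gelbart and F. Shahidi, Boundedness of automorphic $L$-functions in vertical strips, \textit{J. Amer. Math. Soc.} \textbf{14} (2001), 79--107.

\bibitem[HL94]{HL94} J. Hoffstein and P. Lockhart, Coefficients of Maass forms and the Siegel zero, \textit{Ann. of Math.} \textbf{140} (1994), 161--181.

\bibitem[H\"{o}r65]{Hor65} L. H\"{o}rmander, $L^2$ estimates and existence theorems for the $\overline{\partial}$ operator, \textit{Acta Math.} \textbf{113} (1965), 89--152.

\bibitem[Hua26]{Hua26} B. Huang, Effective quantum unique ergodicity on the modular surface, arXiv:2612.22318 (2026).

\bibitem[HK25]{HK25} P. Humphries and R. Khan, The second moment of Rankin--Selberg $L$-functions in conductor-dropping regimes, arXiv:2501.07872 (2025).

\bibitem[Ich08]{Ich08} A. Ichino, Trilinear forms and the central values of triple product $L$-functions, \textit{Duke Math. J.} \textbf{145} (2008), 281--307.

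\bibitem[IK04]{IK04} H. Iwaniec and E. Kowalski, \textit{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, American Mathematical Society, Providence, 2004.

\bibitem[JPSS83]{JPSS83} H. Jacquet, I. I. Piatetski-Shapiro, and J. A. Shalika, Rankin--Selberg convolutions, \textit{Amer. J. Math.} \textbf{105} (1983), 367--464.

\bibitem[Sou10]{Sou10} K. Soundararajan, Weak subconvexity for central values of $L$-functions, \textit{Ann. of Math.} \textbf{172} (2010), 1469--1498.

\bibitem[Wats02]{Wats02} T. C. Watson, \textit{Rankin Triple Products and Quantum Chaos}, Ph.D. thesis, Princeton University, 2002.

\bibitem[Watt24]{Watt24} N. Wattanawanichkul, Effective correlation and decorrelation for newforms, and weak subconvexity for $L$-functions, with an appendix by J. Thorner, arXiv:2405.05249 (2024).

\bibitem[Zag82]{Zag82} D. Zagier, The Rankin--Selberg method for automorphic functions which are not of rapid decay, \textit{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{28} (1982), 415--437.

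\end{thebibliography}

\end{document}
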